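\documentclass[leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{The Endomorphism Rings of Finitely Presented Modules over Local and Semiperfect Rings}
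\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $J(S)$ for the Jacobson radical of a ring $S$. The ring $S$ is
{\em semilocal} if $S/J(S)$ is semisimple artinian, and {\em semiperfect}
if, in addition, idempotents lift modulo $J(S)$. For $S$ semilocal,
$\codim(S)$ denotes the composition length of $S/J(S)$. A ring morphism is
{\em local} if it sends non-units to non-units. By a theorem of Camps and
Dicks \cite[Theorem~1]{CD}, if $S\to S'$ is local and $S'$ is semilocal, then
$S$ is semilocal and $\codim(S)\le\codim(S')$.

Facchini and Herbera deduced from this that a finitely presented module
$M$ over a semilocal ring $R$ has a semilocal endomorphism ring
\cite[Theorem~3.3]{FH2}. Here we sharpen their theorem to an exact
description of the rings $\End(M_R)$. Since $S\cong\End(S_S)$, the problem is
to decide which rings occur when $R$ is semiperfect or local, and how they
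depend on the size of a presentation of $M$.

Over suitable base rings, $\End(M_R)$ is known to be semiperfect. This holds
when $R$ is semiprimary or perfect, by work of Bj\"ork \cite{B}, Schofield
\cite{Sc1} and Rowen \cite{R}, and when $R$ is a semiperfect inverse limit of
semiprimary rings, by work of First \cite{Fi}. In the opposite direction,
Wiegand \cite{W} showed that the direct-sum behavior of finitely generated
projective modules over any semilocal ring can be reproduced by finitely
generated modules over a commutative noetherian local ring. This prescribes a
monoid attached to $\End(M_R)$, but not the ring itself. Cyclically presented
modules over local rings were studied by Amini, Amini and Facchini
\cite{AAF}; their endomorphism rings have at most two maximal right ideals.

Our main result is that {\em a ring is semilocal if and only if it is the
endomorphism ring of a cyclically presented module over a semiperfect ring},
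and that {\em a ring $S$ is the endomorphism ring of a finitely presented
module over a local ring if and only if $S$ is semilocal and all simple
factors of $S/J(S)$ have the same characteristic} (Theorem~\ref{main}).
No chain condition, cardinality bound or base field is assumed.

We begin in Section~\ref{smax} by strengthening the conclusion of
\cite[Theorem~3.3]{FH2}: every maximal ideal of $\End(M_R)$ is the annihilator
of a composition factor of the bimodule $M/MJ(R)\oplus\Tor_1^R(M,R/J(R))$
(Theorem~\ref{direct}).

Sections~\ref{sloc} and~\ref{striang} give a method for making the base ring
of a module semiperfect, or local, without changing the endomorphism ring.
The method relies on universal localization, which was used to construct
semilocal rings in \cite{GS} and \cite{FH1}, and it adapts Schofield's
analysis of localizations of hereditary rings \cite{Sc2,Sc3}. It cannot be
applied to $S_S$ directly. Indeed, the semilocal ring of Gerasimov and Sakhaev
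\cite{GS} has a finitely generated flat module that is not projective, and so
it embeds in no semiperfect ring (cf.~\cite{J}). In Section~\ref{smain} we
construct an auxiliary ring to which the method does apply, and prove the main
result.

In Section~\ref{sbetti} we work with algebras over a field. For all
$n,m\ge1$, we characterize the endomorphism rings of the modules over local
algebras that have no free summand and need exactly $n$ generators and $m$
relations (Theorem~\ref{betti}). It follows that the bound
$\codim(\End(M_R))\le n+m$ given by \cite[Theorem~7.3]{FH2} is attained for
all $n,m\ge1$ (Corollary~\ref{sharp}). The case $n=m=1$ describes the
endomorphism rings of cyclically presented modules (Corollary~\ref{cyclic}).
The base field is needed for this finer classification: the criterion fails in
mixed characteristic (Example~\ref{gauss}), and we do not give a substitute for
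it there.

All rings have an identity, and modules are right modules unless otherwise
stated. A module is $\FP$ if it has a resolution by finitely generated
projective modules. In a short exact sequence, if two terms are $\FP$, so is
the third. The kernel of an epimorphism from a finitely presented module onto
an $\FP$ module is finitely presented. We shall also use the standard
epimorphism
\begin{equation}\label{change}
\Tor_1^A(Y,L)\longrightarrow\Tor_1^{A/\fa}(Y/Y\fa,L),
\end{equation}
where $\fa$ is an ideal of a ring $A$, $Y$ is a right $A$-module and $L$ is a
left $A/\fa$-module.

\section{Maximal ideals of the endomorphism ring}\label{smax}

For a local morphism from a ring $S$ to a finite product of division rings,
the maximal ideals of $S$ are among the kernels of the components
\cite[Proposition~2.5]{FH2}. The following lemma is an analogue for products of
matrix rings.

\begin{Lemma}\label{factors}
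Let $S$ be a ring. For $i=1,\dots,r$, let $D_i$ be a division ring and $W_i$ a
simple $S$-$D_i$-bimodule of finite dimension over $D_i$. Assume that, for
every $d$, each matrix in $M_d(S)$ acting bijectively on all the $W_i^d$ is
invertible. Then every proper two-sided ideal $\fm$ of $S$ annihilates some
$W_i$.
\end{Lemma}

\begin{Proof}
Suppose that $\fm W_i\ne0$ for all $i$. By simplicity, $\fm$ annihilates no
non-zero $w\in W_i$, and so $\fm wD_i=W_i$ for every such $w$.

Let $t$ be a central indeterminate. Choose $y\in\fm[t]$ for which the sum of
the ranks of $y$ on the $D_i((t))$-spaces $W_i((t))$ is maximal. We claim that
$y$ is bijective on each of them. If $y$ is singular on $W_i((t))$, take
$w\neq0$ in its kernel and a linear form $\lambda\ne0$ vanishing on its image.
Let $w_0$ and $\lambda_0$ be their lowest non-zero coefficients. There is
$z\in\fm$ with $\lambda_0(zw_0)\ne0$, whence $\lambda(zw)\ne0$. On each
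$W_j((t))$, choose bases of the domain and the codomain in which
\[
y=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
z=\begin{pmatrix}z_1&z_2\\z_3&z_4\end{pmatrix}.
\]
Then $z_4\neq0$ when $j=i$. For large $N$, the block $1+t^Nz_1$ is invertible,
and the rank of $y+t^Nz$ is the rank of $y$ plus that of
$z_4-t^Nz_3(1+t^Nz_1)^{-1}z_2$. The last matrix is non-zero for $j=i$ and $N$
large. This contradicts the choice of $y$ and proves the claim.

It follows that the cokernel $Y_i$ of $y$ on $W_i[t]$ has finite dimension over
$D_i$. The monic polynomials $f_1=t$, $f_{j+1}=1+f_1\cdots f_j$ are pairwise
comaximal in $\Z[t]$, so their kernels on $Y_i$ are independent. Hence one of
them, say $f$, is bijective on every $Y_i$. Thus $y$ is surjective, and
therefore bijective, on each $W_i[t]/fW_i[t]\cong W_i^{d}$, where $d=\deg f$.
It acts on these spaces through the matrix of left multiplication by $y$ on
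$S[t]/(f)$. This matrix lies in $M_d(\fm)$, so it is not invertible, a
contradiction.
\end{Proof}

For a finitely presented module $M$ over a semilocal ring $R$ and for $j=0,1$,
set $H_j(M)=\Tor_j^R(M,R/J(R))$. This is an $\End(M)$-$R/J(R)$-bimodule, whose
length $b_j(M)$ over $R/J(R)$ is finite. If $R$ is local, $b_0(M)$ and $b_1(M)$
are the numbers of generators and relations in a minimal presentation of $M$.
Part~(1) of the next theorem is a reformulation of
\cite[Theorems~3.3 and~7.3]{FH2}.

\begin{Th}\label{direct}
Let $M$ be a finitely presented module over a semilocal ring $R$, and let
$S=\End(M)$. Then:

\noindent\emph{(1)} The action of $S$ on $H_0(M)\oplus H_1(M)$ is a local
morphism. The ring $S$ is semilocal and $\codim(S)\le b_0(M)+b_1(M)$.

\noindent\emph{(2)} Every maximal two-sided ideal of $S$ is the annihilator of
a composition factor of the bimodule $H_0(M)\oplus H_1(M)$.
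\end{Th}

\begin{Proof}
Let $f\in M_d(S)=\End(M^d)$ be bijective on $H_0(M^d)$ and $H_1(M^d)$. Then $f$
is onto by Nakayama's Lemma, so $K=\ker f$ is finitely generated. The long
exact sequence of $\Tor$ gives $K/KJ(R)=0$. Hence $K=0$ and $f$ is invertible.
The case $d=1$ and the Camps--Dicks Theorem give (1).

A composition factor $W$ of $H_0(M)\oplus H_1(M)$ is a module over a single
simple factor $M_s(D)$ of $R/J(R)$. Then $We_{11}$ is a simple
$S$-$D$-bimodule, and $W\cong(We_{11})^s$ as a left $S$-module. By the previous
paragraph, Lemma~\ref{factors} applies to the bimodules $We_{11}$. This gives
(2).
\end{Proof}

\section{Localization at a bimodule}\label{sloc}

In this section, $\Lambda=D_1\times\dots\times D_r$ is a product of division
rings, $A$ is a ring, and $L$ is an $A$-$\Lambda$-bimodule that is finitely
generated over $\Lambda$. Unadorned tensor products are over $A$. Let $\Sigma$
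be the set of all morphisms $\sigma$ between finitely generated projective
$A$-modules, taken up to isomorphism, such that $\sigma\otimes L$ is bijective.
Let $A\to A_\Sigma$ be the universal localization at $\Sigma$, and write
$X_\Sigma=X\otimes A_\Sigma$.

We recall two facts from \cite[Chapter~4]{Sc1}. First, $A\to A_\Sigma$ is a
ring epimorphism, and an $A$-module $X$ is an $A_\Sigma$-module exactly when
$\Hom_A(\sigma,X)$ is bijective for all $\sigma\in\Sigma$. Similarly, $L$ is an
$A_\Sigma$-$\Lambda$-bimodule, so that $X_\Sigma\otimes L=X\otimes L$ for every
$X$. Second, since $\Sigma$ contains the identities and is closed under block
triangular sums, every morphism $P_\Sigma\to Q_\Sigma$, with $P$ and $Q$
finitely generated projective, has the form $u\sigma^{-1}v$, where
$\sigma\in\Sigma$ and $u,v$ are defined over $A$. The following consequence is
well known (cf.~\cite{Sh}).

\begin{Lemma}\label{cramer}
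If $f\colon P_\Sigma\to Q_\Sigma$ is such a morphism and $f\otimes L$ is
bijective, then $f$ is an isomorphism.
\end{Lemma}

\begin{Proof}
Write $f=u\sigma^{-1}v$. Over $A_\Sigma$, the morphism
$\tau=\left(\begin{smallmatrix}\sigma&v\\u&0\end{smallmatrix}\right)$ is
equivalent to $\sigma\oplus(-f)$. Hence $\tau\in\Sigma$, and so $f$ is
invertible.
\end{Proof}

We say that $(A,L)$ is {\em split} if there are finitely generated projective
$A$-modules $Q_1,\dots,Q_r$ such that $Q_i\otimes L\cong D_i$ as
$\Lambda$-modules and $\bigoplus_i(Q_i)_\Sigma$ is a generator for the
$A_\Sigma$-modules.

\begin{Lemma}\label{split}
Assume that $(A,L)$ is split, and let $P$ be a finitely generated projective
$A_\Sigma$-module. Then:

\noindent\emph{(1)} Each $\End((Q_i)_\Sigma)$ is local, $A_\Sigma$ is
semiperfect, and $P\cong\bigoplus_i(Q_i)_\Sigma^{d_i}$, where
$P\otimes L\cong\bigoplus_iD_i^{d_i}$.

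\noindent\emph{(2)} $Y\otimes L\ne0$ for every non-zero finitely generated
$A_\Sigma$-module $Y$.

\noindent\emph{(3)} A submodule $K$ of $P$ lies in $PJ(A_\Sigma)$ if and only
if $K\otimes L\to P\otimes L$ is zero.
\end{Lemma}

\begin{Proof}
By Lemma~\ref{cramer}, a morphism $f\colon(Q_j)_\Sigma\to(Q_i)_\Sigma$ is an
isomorphism if and only if $f\otimes L\ne0$. Thus $\bigoplus_i(Q_i)_\Sigma$ is
a progenerator whose summands have local endomorphism rings, which gives (1).
The radical of $(Q_i)_\Sigma$ is the sum of the images of the non-isomorphisms
$(Q_j)_\Sigma\to(Q_i)_\Sigma$, so it maps to zero in $Q_i\otimes L$. Therefore
$P\otimes L=(P/PJ(A_\Sigma))\otimes L$, and $Y\otimes L\neq0$ for every simple
$A_\Sigma$-module $Y$. Statements (2) and (3) follow.
\end{Proof}

Call an $A$-module $K$ {\em $L$-null} if it is finitely generated and
$K\otimes L=0$. Call a module {\em $L$-reduced} if it has no non-zero $L$-null
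submodule. Extensions and directed unions of $L$-reduced modules are
$L$-reduced. Let $\T$ be the class of all finitely presented $A$-modules $T$
with
\[T\otimes L=0\quad\mbox{and}\quad\Tor_1^A(T,L)=0.\]
The next proof follows the one Schofield gave for hereditary rings in
\cite{Sc3}; see also \cite{Sc2}. We replace heredity by a hypothesis on $\T$
that allows modules of projective dimension two, as is necessary when there is
no base field.

\begin{Prop}\label{induce}
Assume that $(A,L)$ is split and that every $T\in\T$ is $\FP$ and satisfies
$\Tor_2^A(T,L)=0$. Let $X$ be an $L$-reduced module. Then:

\noindent\emph{(1)} The canonical morphism $X\to X_\Sigma$ is injective.

\noindent\emph{(2)} If $Y$ is finitely presented and $\Hom_A(Y,T)=0$ for all
$T\in\T$, then $\Hom_A(Y,X)\to\Hom_{A_\Sigma}(Y_\Sigma,X_\Sigma)$ is bijective.
\end{Prop}

\begin{Proof}
{\em Step 1. Given $\sigma\colon P\to Q$ in $\Sigma$ and $v\colon P\to X$,
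there is an $L$-reduced module $X^+\supseteq X$ such that $v\colon P\to X^+$
factors through $\sigma$, the map $X_\Sigma\to X^+_\Sigma$ is an isomorphism,
and $X^+/X$ is a direct limit of modules in $\T$.}

The module $T=\coker\sigma$ is in $\T$. By hypothesis, $\ker\sigma$ is finitely
generated and $\Tor_1^A(\im\sigma,L)=0$. Hence $(\ker\sigma)\otimes L$ embeds
in $\ker(\sigma\otimes L)=0$. Thus $\ker\sigma$ is $L$-null, and
$v(\ker\sigma)=0$. The pushout $X'$ of $v$ and $\sigma$ therefore fits into an
exact sequence
\[0\to X\to X'\to T\to0.\]
Moreover, $X_\Sigma\cong X'_\Sigma$, because $\sigma$ becomes invertible over
$A_\Sigma$.

Let $K$ be an $L$-null submodule of $X'$, and let $\overline K$ be its image in
$T$. Then $T/\overline K\in\T$. Consequently $\overline K$ is finitely
presented and $\Tor_1^A(\overline K,L)=0$. It follows that the kernel $K\cap X$
of $K\to\overline K$ is $L$-null, hence zero.

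The $L$-null submodules $K$ of $X'$ form a directed family. Let $G$ be their
union, and set $X^+=X'/G$. Then $X$ embeds in $X^+$, with cokernel
$\varinjlim T/\overline K$. By Lemma~\ref{split}(2), $G_\Sigma=0$, so
$X'_\Sigma\cong X^+_\Sigma$.

To see that $X^+$ is $L$-reduced, let $K_1\subseteq X'$ be finitely generated
with $L$-null image in $X^+$. Then $(K_1+G)\otimes L=0$. Since $K_1\otimes L$
is finitely generated over $\Lambda$, it maps to zero in $(K_1+K)\otimes L$ for
some $L$-null $K\subseteq X'$. Thus $K_1+K$ is $L$-null and $K_1\subseteq G$.

\smallskip

{\em Step 2. The module $X_\Sigma$ is obtained from $X$ by iterating Step~1.}

Well-order the pairs $(\sigma,v)$ and apply Step~1 to each in turn, taking
unions at limit ordinals. Repeat this procedure countably many times, and let
$X^\infty$ be the union of all the modules obtained. For $\sigma\in\Sigma$, the
map $\Hom_A(\sigma,X^\infty)$ is onto by construction. It is injective because
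$\coker\sigma$ is $L$-null and $X^\infty$ is $L$-reduced. Hence
$X^\infty=X^\infty_\Sigma\cong X_\Sigma$, which proves (1).

If $Y$ is as in (2), the functor $\Hom_A(Y,-)$ commutes with direct limits. So
it vanishes on $X^+/X$ and turns each inclusion $X\subseteq X^+$ into a
bijection. Therefore
$\Hom_A(Y,X)\cong\Hom_A(Y,X_\Sigma)=\Hom_{A_\Sigma}(Y_\Sigma,X_\Sigma)$.
\end{Proof}

\section{A triangular matrix ring}\label{striang}

Let $\kappa$ be either $\Z$ or a field. In this section all rings are
$\kappa$-algebras and $\kappa$ acts centrally on bimodules. Let
$\Lambda=D_1\times\dots\times D_r$ be as before, let $C$ be a ring, and let $W$
be a $C$-$\Lambda$-bimodule with $W_\Lambda\cong\bigoplus_iD_i^{d_i}$. Fix
coordinate functions $\lambda_{ij}\colon W\to D_i$, $1\le j\le d_i$, for this
isomorphism.

We enlarge $(C,W)$ to a split pair by means of a triangular matrix ring, a
device familiar from \cite{Sc1} and \cite{NRS}. Put $\Delta=\kappa^r$ and
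$B=\bigoplus_iC^{d_i}$. View $B$ as a $\Delta$-$C$-bimodule on which the $i$-th
primitive idempotent $\varepsilon_i$ of $\Delta$ acts as the $i$-th projection,
and let $b_{ij}$ be its standard basis over $C$. Set
\[
A=\begin{pmatrix}\Delta&B\\0&C\end{pmatrix},\qquad
L=\begin{pmatrix}\Lambda\\W\end{pmatrix},
\]
where $\Delta$ acts componentwise on $\Lambda$, and $b_{ij}w=\lambda_{ij}(w)$
for $w\in W$. We use the notation of Section~\ref{sloc} for this pair.

An $A$-module is a pair $(U,N)$, consisting of a $\Delta$-module and a
$C$-module, together with a $C$-linear map $U\otimes_\Delta B\to N$. We
identify a $C$-module $N$ with $(0,N)$. This identification is exact and fully
faithful, it preserves finitely generated projective modules, and
$\Tor^A_j(N,L)=\Tor_j^C(N,W)$. The projective modules $Q_i=\varepsilon_iA$
satisfy $Q_i\otimes L=D_i$, and there are exact sequences
\begin{equation}\label{res}
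0\to C^{d_i}\to Q_i\to(\varepsilon_i\Delta,0)\to0.
\end{equation}
Left multiplication by the $b_{ij}$ defines a morphism
$C\to\bigoplus_iQ_i^{d_i}$, which becomes $(\lambda_{ij})$ after tensoring with
$L$. It therefore belongs to $\Sigma$. As $A_A=C\oplus\bigoplus_iQ_i$, the pair
$(A,L)$ is split.

Let $E$ be a finitely presented $C$-module. We say that $(C,W,E)$ is
{\em admissible} if every finitely presented $C$-module $N$ with
$\Tor_1^C(N,W)=0$ satisfies $\pd_CN\le1$ and $\Hom_C(E,N)=0$.

\begin{Prop}\label{transfer}
Assume that $(C,W,E)$ is admissible and that $E$ is $W$-reduced. If
$\kappa=\Z$, assume also that $C$ is torsion-free as an abelian group and that
$(C/qC,W/qW,E/qE)$ is admissible for every prime number $q$. Then $(A,L)$
satisfies the hypotheses of Proposition~\ref{induce}, and
\[\End_{A_\Sigma}(E_\Sigma)\cong\End_C(E).\]
\end{Prop}

\begin{Proof}
The $A$-module $E$ is finitely presented and $L$-reduced. By
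Proposition~\ref{induce}, it suffices to show that every $T=(U,N)$ in $\T$ is
$\FP$ and satisfies $\Tor_2^A(T,L)=0$ and $\Hom_A(E,T)=0$. Notice that $U$ is
finitely generated over $\Delta$, and that $N$ is finitely presented over $C$,
because $B_C$ is free of finite rank.

\smallskip

{\em Step 1. If $U$ is projective over $\Delta$, then $\pd_AT\le1$ and
$\Hom_A(E,T)=0$.}

By (\ref{res}), $\pd_A(U,0)\le1$. The exact sequence $0\to N\to T\to(U,0)\to0$
now shows that $\Tor_1^C(N,W)$ embeds in $\Tor_1^A(T,L)=0$. By admissibility,
$\pd_CN\le1$ and $\Hom_A(E,T)=\Hom_C(E,N)=0$. This proves Step~1. It also
proves the Proposition when $\kappa$ is a field, so from now on $\kappa=\Z$.

\smallskip

{\em Step 2. For every prime $q$, the module $\overline T=T/qT$ is $\FP$ over
$A$, all the groups $\Tor_j^A(\overline T,L)$ are zero, and
$\Hom_A(E,\overline T)=0$.}

Put $\overline A=A/qA$ and $\overline L=L/qL$. Then $L$ is the direct sum of
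$\overline L$ and a bimodule on which $q$ is invertible. By (\ref{change}),
$\Tor_j^{\overline A}(\overline T,\overline L)=0$ for $j=0,1$. The argument of
Step~1 applies to the triangular ring $\overline A$, whose upper corner is
$\F_q^r$. It gives $\Hom_A(E,\overline T)=0$ and an exact sequence
\[0\to P'\to P\to\overline T\to0\]
with $P,P'$ finitely generated projective over $\overline A$. The map
$P'\otimes\overline L\to P\otimes\overline L$ is bijective.

Since $A$ is torsion-free, $\overline A$ has the resolution
$0\to A\stackrel{q}{\to}A\to\overline A\to0$. Hence $P$ and $P'$ are $\FP$ over
$A$. Also, $\Tor_j^A(P,L)$ is naturally isomorphic to $P\otimes\overline L$ for
$j=0,1$, and is zero for $j\ge2$; the same holds for $P'$. The long exact
sequence of $\Tor$ completes Step~2.

\smallskip

{\em Step 3. Every $T\in\T$ has the required properties.}

We use induction on the order of the torsion subgroup of the finitely generated
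abelian group $U$. If $U$ is torsion-free, Step~1 applies. Otherwise, let $q$
be a prime dividing that order. By Step~2 and the exact sequence
$0\to qT\to T\to\overline T\to0$, the module $qT$ belongs to $\T$. Its first
component $qU$ has a smaller torsion subgroup than $U$. Thus $qT$ and
$\overline T$ have the required properties, and so does $T$.
\end{Proof}

\section{Finitely presented modules over semiperfect rings}\label{smain}

To apply Proposition~\ref{transfer}, we need a projectivity criterion. The
following one is a variant of the fact that finitely generated flat modules
over a subring of an artinian ring are projective \cite{J}.

\begin{Lemma}\label{proj}
Let $C$ be a semilocal ring with a nilpotent ideal $\fn$ such that $C/\fn$
embeds in an artinian ring. Then every finitely presented $C$-module $N$ with
$\Tor_1^C(N,C/J(C))=0$ is projective.
\end{Lemma}

\begin{Proof}
Put $J=J(C)$, and assume first that $\fn=0$. Write $N=C^d/K$ with $K$ finitely
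generated. The map $K/KJ\to(C/J)^d$ is injective, hence split. So there is
$g\colon C^d\to K$ whose restriction to $K$ induces the identity of $K/KJ$. By
Nakayama's Lemma, $g(K)=K$. Regard $g$ as a matrix over $C$. As $C$ lies in an
artinian ring, the chain $\ker g\subseteq\ker g^2\subseteq\cdots$ is
stationary. Hence the surjective endomorphism $g|_K$ is bijective, and $K$ is a
direct summand of $C^d$.

In general, $N/N\fn$ is projective over $C/\fn$, by (\ref{change}) and the
first case. Lift it to a finitely generated projective $C$-module $P$. There is
an epimorphism $P\to N$ with finitely generated kernel $K\subseteq P\fn$. Then
$K/KJ\cong\Tor_1^C(N,C/J)=0$, so $K=0$.
\end{Proof}

A $d\times d$ matrix is {\em full} if it is not the product of a
$d\times(d-1)$ matrix and a $(d-1)\times d$ matrix. If $\kappa$ is a field or
$\Z$, every free algebra $\kappa\langle\Xi\rangle$ embeds in a division ring
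over which all full matrices over $\kappa\langle\Xi\rangle$ are invertible.
This is due to Cohn for a field \cite{C2}, and to Dicks and Sontag for $\Z$
\cite{DS}. The factorization argument in the next proof is also Cohn's.

\begin{Lemma}\label{cover}
For every non-zero semilocal ring $S$ there is a surjective local morphism
$F\to S$ such that $F$ embeds in a division ring and, for every prime $q$, the
ring $F/qF$ is zero or embeds in a division ring.
\end{Lemma}

\begin{Proof}
Choose a surjection $\Z\langle\Xi\rangle\to S$. Let $\Gamma$ be the set of
square matrices over $\Z\langle\Xi\rangle$ that become invertible over $S$, and
let $F$ be the universal localization at $\Gamma$. Every element of $F$ has the
form $u\sigma^{-1}v$, with $\sigma\in\Gamma$, $u$ a row and $v$ a column over
$\Z\langle\Xi\rangle$. The proof of Lemma~\ref{cramer} shows that the
surjection $F\to S$ is local. In particular, $F$ is semilocal.

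Let $\kappa$ be $\Z$ or $\F_q$, and assume that $F'=F\otimes_\Z\kappa$ is
non-zero. Then $F'$ is the localization of $\kappa\langle\Xi\rangle$ at the
image of $\Gamma$. As $F'$ is semilocal, one-sided invertible square matrices
over $F'$ are invertible. Hence the matrices of $\Gamma$ are full over
$\kappa\langle\Xi\rangle$, and there is a morphism from $F'$ to the division
ring mentioned above. Suppose that $u\sigma^{-1}v$ is in its kernel. Then
$\left(\begin{smallmatrix}\sigma&v\\u&0\end{smallmatrix}\right)$ is singular
over that division ring, so over $\kappa\langle\Xi\rangle$ we have
\[
\begin{pmatrix}\sigma&v\\u&0\end{pmatrix}=
\begin{pmatrix}\sigma_1\\y\end{pmatrix}\begin{pmatrix}\sigma_2&z\end{pmatrix}
\]
with $\sigma_1,\sigma_2$ square. Both are invertible over $F'$, because
$\sigma_1\sigma_2=\sigma$. Therefore $u\sigma^{-1}v=yz=0$ in $F'$.
\end{Proof}

\begin{Th}\label{main}
Let $S$ be a non-zero ring.

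\noindent\emph{(1)} The ring $S$ is semilocal if and only if
$S\cong\End(R/xR)$ for some semiperfect ring $R$ and some $x\in J(R)$.

\noindent\emph{(2)} The ring $S$ is isomorphic to the endomorphism ring of a
finitely presented module $M$ over a local ring if and only if $S$ is semilocal
and all simple factors of $S/J(S)$ have the same characteristic. In this case,
$M$ can be chosen with $n$ generators and $n$ relations, where $n=\codim(S)$.
\end{Th}

\begin{Proof}
The endomorphism rings in the statement are semilocal by
Theorem~\ref{direct}(1). Suppose that $S=\End(M_R)$ with $R$ local. If $R/J(R)$
has characteristic zero, all non-zero integers are invertible in $R$, hence in
$S$. If it has characteristic $p>0$, then $p$ lies in the kernel of the local
morphism of Theorem~\ref{direct}(1), so $p\in J(S)$. Thus the conditions are
necessary.

Conversely, let $S$ be semilocal, with
$S/J(S)\cong\prod_{i=1}^rM_{n_i}(D_i)$. For (1), set $\Lambda=\prod_iD_i$ and
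$\alpha=\bigoplus_iD_i^{n_i}$. For (2), the $D_i$ have the same characteristic,
so they embed in a common division ring $D$ \cite[Chapter~5]{C1}; set
$\Lambda=D$ and $\alpha=\bigoplus_iD^{n_i}$. In both cases $\alpha$ is an
$S$-$\Lambda$-bimodule which, as a left $S$-module, is semisimple and contains
every simple module.

\smallskip

{\em Step 1. Construction of $C$, $W$ and $E$.}

Let $F\to S$ be as in Lemma~\ref{cover}, with kernel $I\subseteq J(F)$. Let $C$
be the subring
\[
C=\left\{\left(\begin{pmatrix}a&v\\w&b\end{pmatrix},\,g\right)\;\middle|\;
w\in I,\ b-g\in I\right\}
\]
of $\Omega=M_2(F)\times F$. It is torsion-free, because $F$ is a domain
containing $\Z\langle\Xi\rangle$. Sending an element of $C$ to $(a+I,b+I)$
defines a surjective ring morphism $\pi\colon C\to S\times S$. If $\pi(c)$ is
invertible, then $c$ is invertible in $\Omega$, since it is invertible modulo
$M_2(I)\times I\subseteq J(\Omega)$, and $c^{-1}$ satisfies the congruences
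defining $C$. So $\pi$ is local and $C$ is semilocal.

Let $W=\alpha\oplus\alpha$, with $C$ acting through the two components of
$\pi$. As a left $C$-module, $W$ is semisimple and contains every simple
module. In particular, all right $C$-modules are $W$-reduced. Similarly, $W/qW$
is semisimple and contains every simple left $C/qC$-module.

Consider the elements $e_0=(e_{11},0)$, $e_1=(e_{22},1)$ and $x=(e_{12},0)$ of
$C$, where the $e_{ij}$ are matrix units. Let $E$ be the cokernel of left
multiplication by $x$ from $P_1=e_1C$ to $P_0=e_0C$. Writing only the first
row, we have $e_0C=(F,F)$ and $xC=(I,F)$. Hence $E\cong S$, with $C$ acting
through the first component of $\pi$, and $\End_C(E)\cong S$.

\smallskip

{\em Step 2. The rings $C$ and $C/qC$ satisfy the hypothesis of
Lemma~\ref{proj}.}

The rings $\Omega$ and $\Omega/q\Omega$ embed in artinian rings. So it suffices
to show that the kernel of $C/qC\to\Omega/q\Omega$ has square zero. Let
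$y,y'\in\Omega$ be such that $qy,qy'\in C$, and denote their entries by
$a,v,w,b,g$ and $a',v',w',b',g'$. Then $qw$, $qw'$, $q(b-g)$ and $q(b'-g')$ lie
in $I$. Hence so do $q(wa'+bw')$ and
\[q(wv'+bb'-gg')=qwv'+q(b-g)b'+gq(b'-g').\]
This means that $qyy'\in C$, so that $(qy)(qy')\in qC$.

\smallskip

{\em Step 3. The triples $(C,W,E)$ and $(C/qC,W/qW,E/qE)$ are admissible.}

By Lemma~\ref{proj} and the previous steps, the modules $N$ appearing in the
definition of admissibility are projective over $C$ or over $C/qC$,
respectively. It remains to show that $\Hom_C(E,C)=0$ and $\Hom_C(E,C/qC)=0$.
For any $N$, the group $\Hom_C(E,N)$ is the kernel of right multiplication by
$x$ from $Ne_0$ to $Ne_1$. The sequence
\[0\to Ce_0\stackrel{x}{\longrightarrow}Ce_1\longrightarrow F\to0,\]
in which the last map picks out the component $g$, is exact. Since $F$ is
torsion-free, it remains exact modulo $q$. This proves Step~3.

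\smallskip

{\em Step 4. Construction of $R$ and $M$.}

Proposition~\ref{transfer}, with $\kappa=\Z$, gives
$\End_{A_\Sigma}(E_\Sigma)\cong S$. The module $E_\Sigma$ is the cokernel of
$x_\Sigma\colon(P_1)_\Sigma\to(P_0)_\Sigma$. We have
$P_0\otimes L\cong P_1\otimes L\cong\alpha$ and $x\otimes L=0$. By
Lemma~\ref{split}, $(P_0)_\Sigma$ and $(P_1)_\Sigma$ are isomorphic
progenerators, and the image of $x_\Sigma$ lies in the radical.

For (1), let $R=\End((P_0)_\Sigma)$. This ring is semiperfect, and the Morita
equivalence $\Hom((P_0)_\Sigma,-)$ takes $E_\Sigma$ to a module $R/x'R$ with
$x'\in J(R)$. For (2), there is a single module $Q=Q_1$, and
$(P_0)_\Sigma\cong(P_1)_\Sigma\cong Q_\Sigma^n$ with $n=\sum_in_i$. The ring
$R=\End(Q_\Sigma)$ is local, and the equivalence $\Hom(Q_\Sigma,-)$ takes
$E_\Sigma$ to the cokernel of an $n\times n$ matrix over $R$.
\end{Proof}

\begin{Remark}{\rm
The size of the presentation in Theorem~\ref{main}(2) cannot be lowered in
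general. Let $S$ be a product of $n\ge2$ copies of a field. A module $M$ with
$\End(M)\cong S$ is a direct sum of $n$ non-zero modules with no non-zero
morphisms between different summands. No summand is free, so over a local ring
$b_0(M)\ge n$ and $b_1(M)\ge n$.}
\end{Remark}

For a finitely generated module $M$, the functor $\Hom(M,-)$ is an equivalence
between the direct summands of direct sums of copies of $M$ and the projective
$\End(M)$-modules \cite[Theorem~4.7]{Fa}. Hence:

\begin{Cor}
Let $S$ be a semilocal ring whose simple factor rings all have the same
characteristic. There is a finitely presented module $M$ over a local ring such
that the category of all projective $S$-modules is equivalent to the category
of direct summands of direct sums of copies of $M$.
\end{Cor}

For instance, this applies to the semilocal algebras that Herbera and
P\v r\'\i hoda constructed in \cite{HP} with prescribed monoids of countably
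generated projective modules.

\section{Generators and relations}\label{sbetti}

Throughout this section $k$ is a field, and $k$ acts centrally on bimodules.
Let $S$ be a $k$-algebra, and write $S=F/I$, where now $F=k\langle\Xi\rangle$
is a free algebra. To control the numbers of generators and relations
separately, we use a different ring $C$.

Consider the quiver with vertices $0,1$, loops $a_\xi$ at $0$ and $b_\xi$ at
$1$ for $\xi\in\Xi$, an arrow $x$ from $0$ to $1$, and arrows $h_\rho$ from $1$
to $0$ for $\rho\in I$. Paths are composed from left to right. Let $C$ be its
path algebra over $k$, modulo the relations
\[a_\xi x=xb_\xi\quad(\xi\in\Xi),\qquad xh_\rho=\rho(a)\quad(\rho\in I).\]
Let $e_0,e_1$ be the vertex idempotents, and put $P_j=e_jC$. A $C$-module is a
pair $N=(N_0,N_1)$ of $F$-modules, with an $F$-linear map $x\colon N_0\to N_1$
and $k$-linear maps $h_\rho\colon N_1\to N_0$ such that $yxh_\rho=y\rho$ for
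all $y\in N_0$.

Let $V(N)$ and $Z(N)$ be the kernel and the cokernel of $x\colon N_0\to N_1$.
The relations show that $V(N)$ is an $S$-module. Every $S$-module $V$ gives an
exact sequence of $C$-modules
\begin{equation}\label{VV}
0\to(0,V)\to(V,V)\to(V,0)\to0,
\end{equation}
where $x$ is the identity in the middle term and all $h_\rho$ are zero. The
modules $P_0/xP_1$ and $E=(S,0)$ both represent the functor $N\mapsto V(N)$, so
they are isomorphic. In particular, $E$ is finitely presented and
$\End_C(E)\cong S$.

\begin{Lemma}\label{generic}
Let $N$ be a $C$-module.

\noindent\emph{(1)} If $V(N)=0$, then $\pd_CN\le1$.

\noindent\emph{(2)} If $N$ is projective, then $V(N)=0$.

\noindent\emph{(3)} If $N$ is finitely presented, then $V(N)$ is a finitely
presented $S$-module.
\end{Lemma}

\begin{Proof}
(1) An extension of $N$ by a module $Y$ is given by the off-diagonal parts of
the arrows acting on $Y\oplus N$. These are $k$-linear maps
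$\delta_x\colon N_0\to Y_1$, $\delta^0_\xi\colon N_0\to Y_0$,
$\delta^1_\xi\colon N_1\to Y_1$ and $\delta_\rho\colon N_1\to Y_0$. The
relations of $C$ amount to
\begin{align*}
\delta^1_\xi(yx)&=\delta_x(ya_\xi)+\delta^0_\xi(y)x-\delta_x(y)b_\xi,\\
\delta_\rho(yx)&=\partial_\rho(y)-\delta_x(y)h_\rho
\end{align*}
for $y\in N_0$. Here $\partial_\rho(y)$ is the $Y_0$-component of $y\rho(a)$,
which is determined by the $\delta^0_\xi$. Write $N_1=N_0x\oplus N'$ as vector
spaces. Since $x$ is injective, the maps $\delta_x$, $\delta^0_\xi$,
$\delta^1_\xi|_{N'}$ and $\delta_\rho|_{N'}$ can be chosen arbitrarily, and
they determine the extension, naturally in $Y$. These data lift along any
epimorphism onto $Y$. Hence $\Ext^1_C(N,-)$ preserves epimorphisms, that is,
$\pd_CN\le1$.

(2) Any module $N$ is a quotient of $N^*=(N_0,N_1\oplus N_0)$, where $x$ acts
by $y\mapsto(yx,y)$ and $h_\rho$ acts by $(z,y)\mapsto zh_\rho$. Clearly
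$V(N^*)=0$. If $N$ is projective, it is a direct summand of $N^*$.

(3) We have $C/Ce_0C\cong F$, and $Z$ is the functor $-\otimes_CF$. Take an
exact sequence $0\to K\to P\to N\to0$ with $P$ free of finite rank and $K$
finitely generated. By (2) and the Snake Lemma, $V(N)$ is isomorphic to the
kernel of $Z(K)\to Z(P)$. The image of this map is projective, since $F$ is
hereditary. So $V(N)$ is a direct summand of $Z(K)$, and is finitely generated.
Now $N/(V(N),0)$ is finitely presented, and has projective dimension at most
one by (1). It is therefore $\FP$. Hence $(V(N),0)$ is finitely presented over
$C$, and $V(N)$ is finitely presented over $S$.
\end{Proof}

\begin{Th}\label{betti}
Let $S$ be a $k$-algebra and let $n,m\ge1$. The following statements are
equivalent:

\noindent\emph{(1)} There are a local $k$-algebra $R$ and a finitely presented
$R$-module $M$ with no non-zero free direct summand such that $b_0(M)=n$,
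$b_1(M)=m$ and $\End(M)\cong S$.

\noindent\emph{(2)} There are a division $k$-algebra $D$ and $S$-$D$-bimodules
$\alpha$ and $\beta$, of dimensions $n$ and $m$ over $D$, such that:

\emph{(a)} $\fa\otimes_S\alpha\ne0$ for every non-zero finitely generated right
ideal $\fa$ of $S$;

\emph{(b)} if $V$ is a finitely presented $S$-module with $V\otimes_S\beta=0$
and $\Tor_1^S(V,\alpha)=0$, then $V=0$.
\end{Th}

\begin{Proof}
$(1)\Rightarrow(2)$. Put $D=R/J(R)$ and $H_j=H_j(M)$. Let $\alpha$ and $\beta$
be the direct sums of the composition factors of the bimodules $H_0$ and $H_1$,
respectively.

If $\fa$ is as in (a), then $\fa M$ is a non-zero finitely generated
$R$-module, and $\fa\otimes_SH_0$ maps onto $\fa M\otimes_RD\ne0$. By right
exactness, $\fa\otimes_S\alpha\neq0$.

Let $V$ be as in (b). Then $V\otimes_SH_1=0$ and $\Tor_1^S(V,H_0)=0$. Write
$V=S^d/K$, and let $K'$ be the image of $K\otimes_SM$ in $M^d$. The $R$-module
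$Y=V\otimes_SM=M^d/K'$ is finitely presented, and there is an exact sequence
\[\Tor_1^R(K',D)\to H_1^d\to\Tor_1^R(Y,D)\to K'\otimes_RD\to H_0^d.\]
Each element of $K$ defines a morphism $M\to K'$. So the image of the first map
contains $KH_1$, which equals $H_1^d$. The last map is injective, because the
injection $K\otimes_SH_0\to H_0^d$ factors through a surjection onto
$K'\otimes_RD$. Hence $\Tor_1^R(Y,D)=0$, and $Y$ is free. If $Y\neq0$, some
morphism $M\to R$ has image not contained in $J(R)$, and $R$ is a direct
summand of $M$. Thus $Y=0$, and $V\otimes_SH_0=0$.

As $\Tor_1^S(V,-)$ vanishes on every composition factor of $H_0$, it follows
that $V\otimes_S\alpha=0$. So $V\otimes_SW'=0$ for every composition factor
$W'$ of $H_0\oplus H_1$. If $V\ne0$, then $V\ne V\fm$ for some maximal ideal
$\fm$ of the semilocal ring $S$. By Theorem~\ref{direct}(2), one of the $W'$ is
a module over the simple artinian ring $S/\fm$, and then $V\otimes_SW'\neq0$.
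Hence $V=0$.

\smallskip

$(2)\Rightarrow(1)$. There is a morphism $C\to S\times S$ that kills $x$ and
the $h_\rho$, and sends $a_\xi$ to $(\xi+I,0)$ and $b_\xi$ to $(0,\xi+I)$. Let
$C$ act on $W=\alpha\oplus\beta$ through it. The finitely generated submodules
of $E$ are the modules $(\fa,0)$, and $(\fa,0)\otimes_CW=\fa\otimes_S\alpha$.
So $E$ is $W$-reduced by (a).

\smallskip

{\em Step 1. The triple $(C,W,E)$ is admissible.}

Let $N$ be finitely presented with $\Tor_1^C(N,W)=0$, and put $V=V(N)$. By
Lemma~\ref{generic}, $V$ is finitely presented and $\pd_CN/(V,0)\le1$. Hence
$\Tor_1^C((V,0),W)=0$. By (\ref{change}), $\Tor_1^S(V,\alpha)=0$. Moreover,
$(V,V)\otimes_C\beta=Z((V,V))\otimes_F\beta=0$, so (\ref{VV}) shows that
$\Tor_1^C((V,0),\beta)$ maps onto $(0,V)\otimes_C\beta=V\otimes_S\beta$. Thus
$V\otimes_S\beta=0$, and $V=0$ by (b). This means that $\Hom_C(E,N)=0$, and
$\pd_CN\le1$ by Lemma~\ref{generic}(1).

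\smallskip

We can now apply Proposition~\ref{transfer} with $\kappa=k$ and $\Lambda=D$. As
in the proof of Theorem~\ref{main}, $A_\Sigma$ is Morita equivalent to the
local $k$-algebra $R=\End((Q_1)_\Sigma)$, and $E_\Sigma$ corresponds to an
$R$-module $M$ with $\End(M)\cong S$. We have $P_0\otimes L=\alpha$,
$P_1\otimes L=\beta$ and $x\otimes L=0$. Hence
$x_\Sigma\colon(P_1)_\Sigma\to(P_0)_\Sigma$ corresponds to a presentation
$R^m\to R^n$ of $M$ with entries in $J(R)$. In particular, $b_0(M)=n$.

\smallskip

{\em Step 2. The map $(\ker x_\Sigma)\otimes L\to P_1\otimes L$ is zero.}

Consider the right $A_\Sigma$-module $Y=\Hom_D(L,D)$. For every $A$-module $X$
we have $\Hom_A(X,Y)\cong\Hom_D(X\otimes L,D)$. In particular, $Y$ is
$L$-reduced. It suffices to prove that, for every $v\colon P_1\to Y$, the
induced morphism $v_\Sigma\colon(P_1)_\Sigma\to Y$ vanishes on $\ker x_\Sigma$.

Composing $x\colon P_1\to P_0$ with the morphism of $C$-modules $P_0\to(S,S)$,
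$e_0\mapsto1$, gives an epimorphism of $P_1$ onto the $C$-submodule $(0,S)$.
This epimorphism becomes bijective after tensoring with $L$, so $v$ factors
through it. Thus $v$ vanishes on the kernel of $x\colon P_1\to P_0$, and the
pushout $X$ of $x$ and $v$ is an extension of $E$ by $Y$. It is $L$-reduced, so
$Y$ embeds in $X_\Sigma$ by Proposition~\ref{induce}(1). As $X_\Sigma$ is the
pushout of $x_\Sigma$ and $v_\Sigma$, we conclude that
$v_\Sigma(\ker x_\Sigma)=0$.

\smallskip

By Step~2 and Lemma~\ref{split}(3), the presentation of $M$ is minimal, so that
$b_1(M)=m$. Step~2 also gives $\Tor_1^{A_\Sigma}(E_\Sigma,L)\cong\beta$. This
isomorphism is $S$-linear, because the endomorphism $f+I$ of $E$ lifts to left
multiplication by $f(a)$ on $P_0$ and by $f(b)$ on $P_1$. If $e\in S$ is an
idempotent and $eM$ is free, it follows that $e\beta=0$. Condition (b), applied
to $V=eS$, gives $e=0$.
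\end{Proof}

\begin{Cor}\label{sharp}
Let $S$ be a commutative domain containing $k$ with exactly $r$ maximal ideals,
and let $n,m\ge1$. Then $S$ is the endomorphism ring of a finitely presented
module $M$ over a local $k$-algebra with $b_0(M)=n$ and $b_1(M)=m$ if and only
if $r\le n+m$. In particular, the bound in Theorem~\ref{direct}(1) is attained
for all $n,m\ge1$.
\end{Cor}

\begin{Proof}
The condition is necessary by Theorem~\ref{direct}(1). If $r\le n+m$, list all
the maximal ideals, with repetitions, as $\fm_1,\dots,\fm_{n+m}$, and embed
their residue fields over $k$ in a field $D$. Let $S$ act on the coordinates of
$\alpha=D^n$ through $S/\fm_1,\dots,S/\fm_n$, and on those of $\beta=D^m$
through the remaining ones. Condition (a) follows from Nakayama's Lemma over
$S_{\fm_1}$. If $V$ is as in (b), then $V_{\fm_i}=0$ for $i>n$, so $V$ is a
torsion module. For $i\le n$, the module $V_{\fm_i}$ is free, hence also zero.
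Thus $V=0$.
\end{Proof}

\begin{Cor}\label{cyclic}
A non-zero $k$-algebra $S$ is isomorphic to $\End(R/xR)$ for some local
$k$-algebra $R$ and some $x\in R$ if and only if one of the following holds:

\noindent\emph{(1)} $S$ is local.

\noindent\emph{(2)} $S/J(S)$ is a product of two division rings, and one of the
two maximal ideals $\fm$ of $S$ satisfies $\fa\fm\ne\fa$ for every non-zero
finitely generated right ideal $\fa$.
\end{Cor}

\begin{Proof}
Let $M=R/xR$, and suppose that $S=\End(M)$ is not local. Then $0\ne x\in J(R)$,
so $b_0(M)=b_1(M)=1$. By Theorem~\ref{direct}(1) and
\cite[Corollary~2.6]{FH2}, $S/J(S)$ is a product of two division rings, and the
maximal ideals of $S$ are the annihilators of $H_0(M)$ and $H_1(M)$. The first
has the stated property, because $\alpha=H_0(M)$ satisfies (a), as we saw in
the proof of Theorem~\ref{betti}.

Conversely, in case (1) take $R=S$ and $x=0$. In case (2), let $\fm'$ be the
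other maximal ideal. Embed $S/\fm$ and $S/\fm'$ in a division $k$-algebra $D$
\cite[Chapter~5]{C1}, and let $\alpha$ and $\beta$ be the resulting
one-dimensional bimodules. Then (a) holds. If $V$ is as in (b), then $V=V\fm'$,
so $V/VJ(S)\cong(S/\fm)^d$ for some $d$. Hence $V\cong S^d/K$ with $K$ finitely
generated and $K\subseteq S^d\fm$. Now $K/K\fm\cong\Tor_1^S(V,S/\fm)=0$. Each
coordinate projection $\fa$ of $K$ therefore satisfies $\fa\fm=\fa$, so $K=0$.
Since $V=V\fm'$, we get $d=0$. Now apply Theorem~\ref{betti} with $n=m=1$.
\end{Proof}

We end by showing that Theorem~\ref{betti} and its corollaries do not carry
over to rings that contain no field.

\begin{Ex}\label{gauss}
{\rm Let $S=\Z_{(5)}[i]$, a principal ideal domain with two maximal ideals,
generated by $2+i$ and $2-i$. As in the proof of Corollary~\ref{sharp}, its two
residue fields satisfy (a) and (b), with $D=\F_5$ and $n=m=1$. By
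Theorem~\ref{main}, $S$ is the endomorphism ring of a module with two
generators and two relations over a local ring. We claim that it is not the
endomorphism ring of any module $M=R/xR$ with $R$ local.

Suppose that it is. As in Corollary~\ref{cyclic}, $0\ne x\in J(R)$, and we can
write $5=ss'$, where $s$ and $s'$ generate the annihilators of $H_0(M)$ and
$H_1(M)$, respectively. Then $s$ is left multiplication by some $a\in R$, and
$ax=xb$ with $b$ a unit, because $s$ is non-zero on $H_1(M)=xR/xJ(R)$. Since
$s'$ is onto, $sM=5M$, so $a=5u+xv$ for some $u,v\in R$. Thus $x(b-vx)=5ux$,
whence $x=5y$ for some $y\in R$.

As $y$ commutes with $x$, left multiplication by $y$ is an endomorphism of $M$.
It is annihilated by $5$, so it is zero. Hence $y\in xR=5yR$. But $5\in J(R)$,
because $5$ is not invertible in $S$. Therefore $y=0$ and $x=0$, a
contradiction.}
\end{Ex}

\begin{thebibliography}{AAF}

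\bibitem[AAF]{AAF} B. Amini, A. Amini and A. Facchini,
\emph{Equivalence of diagonal matrices over local rings},
J. Algebra \textbf{320} (2008), 1288--1310.

\bibitem[B]{B} J.-E. Bj\"ork,
\emph{Conditions which imply that subrings of semiprimary rings are
semiprimary}, J. Algebra \textbf{19} (1971), 384--395.

\bibitem[CD]{CD} R. Camps and W. Dicks, \emph{On semilocal rings},
Israel J. Math. \textbf{81} (1993), 203--211.

\bibitem[C1]{C1} P. M. Cohn, ``Skew Field Constructions'', London Math. Soc.
Lecture Note Series \textbf{27}, Cambridge University Press, Cambridge, 1977.

\bibitem[C2]{C2} P. M. Cohn, ``Free Ideal Rings and Localization in General
Rings'', Cambridge University Press, Cambridge, 2006.

\bibitem[DS]{DS} W. Dicks and E. D. Sontag, \emph{Sylvester domains},
J. Pure Appl. Algebra \textbf{13} (1978), 243--275.

\bibitem[Fa]{Fa} A. Facchini, ``Module Theory. Endomorphism rings and direct
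sum decompositions in some classes of modules'', Progress in Math.
\textbf{167}, Birkh\"auser, Basel, 1998.

\bibitem[FH1]{FH1} A. Facchini and D. Herbera,
\emph{$K_0$ of a semilocal ring}, J. Algebra \textbf{225} (2000), 47--69.

\bibitem[FH2]{FH2} A. Facchini and D. Herbera,
\emph{Local morphisms and modules with a semilocal endomorphism ring},
Algebr. Represent. Theory \textbf{9} (2006), 403--422; arXiv:math/0510104.

\bibitem[Fi]{Fi} U. A. First, \emph{Semi-invariant subrings},
arXiv:1212.2124.

\bibitem[GS]{GS} V. N. Gerasimov and I. I. Sakhaev,
\emph{A counterexample to two conjectures on projective and flat modules},
Sibirsk. Mat. Zh. \textbf{25} (1984), no.~6, 31--35.

\bibitem[HP]{HP} D. Herbera and P. P\v r\'\i hoda,
\emph{Infinitely generated projective modules over pullbacks of rings},
Trans. Amer. Math. Soc. \textbf{366} (2014), 1433--1454; arXiv:1105.3627.

\bibitem[J]{J} S. J{\o}ndrup, \emph{On finitely generated flat modules},
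Math. Scand. \textbf{26} (1970), 233--240.

\bibitem[NRS]{NRS} A. Neeman, A. Ranicki and A. Schofield,
\emph{Representations of algebras as universal localizations},
Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 105--117.

\bibitem[R]{R} L. H. Rowen,
\emph{Finitely presented modules over semiperfect rings},
Proc. Amer. Math. Soc. \textbf{97} (1986), 1--7.

\bibitem[Sc1]{Sc1} A. H. Schofield, ``Representations of Rings over Skew
Fields'', London Math. Soc. Lecture Note Series \textbf{92}, Cambridge
University Press, Cambridge, 1985.

\bibitem[Sc2]{Sc2} A. H. Schofield,
\emph{Severe right Ore sets and universal localisation}, arXiv:0708.0246.

\bibitem[Sc3]{Sc3} A. H. Schofield,
\emph{Universal localisations of hereditary rings}, arXiv:0708.0257.

\bibitem[Sh]{Sh} D. Sheiham,
\emph{Whitehead groups of localizations and the endomorphism class group},
arXiv:math/0209311.

\bibitem[W]{W} R. Wiegand, \emph{Direct-sum decompositions over local rings},
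J. Algebra \textbf{240} (2001), 83--97.

\end{thebibliography}
\end{document}
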